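# Classical Limit of the Quantum Poincaré Section at Infinite Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quantum Poincaré section of Wang, Wang and Wu has the correct classical limit when the quantization is generic, even though its infinite-time average is taken before $\hbar\to0$. The result holds for smooth periodically driven systems on the two-dimensional torus, after almost any smooth correction of arbitrarily high order in $\hbar$. It covers the union of all KAM curves and every ergodic sea that they delimit. For the same systems we prove that KAM curves block tunneling for all times, and that the eigenstates separate into regular and irregular ones as Percival conjectured. The correction cannot be dropped. For the uncorrected kicked rotor with weak kicks, the mean quantum chaos measure is at most about $\pi/3$, while its classical value is about $\pi/2$.

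## I. Introduction

A classical Poincaré section shows two kinds of orbits. Regular orbits stay on invariant curves, and chaotic orbits wander in the regions between them. No classical orbit ever crosses an invariant curve. A quantum state can tunnel through one, so it is not obvious that the distinction survives in a quantum evolution of unlimited duration.

Wang, Wang and Wu [1] approached this question with a physical distance between quantum states, a relative of the Monge distance [2]. They defined a quantum Lyapunov exponent for short times and a quantum chaos measure for infinite times. The plot of the latter is their quantum Poincaré section. On numerical evidence they asserted that it reduces to the classical section as $\hbar\to0$.

The short-time part of this picture now has a rigorous counterpart. Cotler and Hernández [3] bounded the Wasserstein distance between quantum and classical evolutions by $e^{Ct}\hbar^{1/2}$, and recovered the classical expansion rate by letting $\hbar\to0$ first. Such bounds end at $t\sim\log(1/\hbar)$. The chaos measure takes the limits in the opposite order and depends on the exact eigenstates.

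For ergodic maps, the quantum ergodicity theorem [4,5] controls these eigenstates. For a mixed phase space one needs Percival's conjecture [6], according to which almost every eigenstate is either regular or irregular. It has been proved for maps that are periodic outside one ergodic component [7] and for almost all members of a family of mushroom billiards [8]. For smooth KAM systems, the strongest result we know is due to Gomes and Hassell [9]. They show that, generically, almost every KAM torus carries some positive part of the mass of a sequence of eigenstates.

In this work we prove three statements.

1. For a generic quantization, the infinite-time quantum Poincaré section converges to the classical one on the KAM curves and on the ergodic seas that they delimit.
2. For the same quantizations, a fraction of the eigenstates equal to the area of the KAM curves concentrates, with full mass, on individual chains of these curves. The other eigenstates avoid the curves on average.
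3. For the kicked rotor exactly as quantized in Ref. [1], the asserted convergence is false.

The first two statements need neither near-integrability nor a twist condition.

Section II gives the definitions, and Sec. III describes the parts of phase space that we cover. The main theorems are stated and proved in Sec. IV. Section V treats the kicked rotor, and Sec. VI discusses the limitations. Longer calculations are in the appendices.

## II. Quantum Chaos Measure and Generic Quantization

The phase space is the torus of points $x=(q,p)$ modulo $2\pi$. We write $dx$ or $\mu_{\rm mc}$ for the normalized area, and $|S|$ for the area of a set $S$. One period of the classical motion is
$$\Phi=A\circ\phi^1,$$
where $A\in SL_2(\mathbb Z)$ and $\phi^t$ is the flow of a smooth Hamiltonian $H(t,x)$ on the torus. This class includes the kicked rotor, the kicked Harper model and perturbed cat maps.

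The Hilbert space has dimension $N=m^2$ with $m$ even, and $\hbar=2\pi/N$. Unmarked limits refer to $N\to\infty$. Let $\hat a$ be the Weyl quantization of a function $a$ (Appendix A). Let $\hat A$ be a unitary with $\hat A^\dagger\hat a\hat A=\widehat{a\circ A}$, which exists for even $N$ [5]. The usual Floquet operator is
$$U_0=\hat A\;\mathcal T\exp\Big(-\frac i\hbar\int_0^1\hat H(t)\,dt\Big).\tag{1}$$

The classical map fixes the quantum Hamiltonian only to leading order in $\hbar$. We therefore fix any integer $r\ge0$ and consider
$$U=e^{i\hbar^r\hat W}U_0,\qquad W=\sum_l\sigma_l\xi_le_l.\tag{2}$$
Here $e_l$ runs through the functions $\cos\mathbf k\cdot x$ and $\sin\mathbf k\cdot x$, and $|\xi_l|\le1$. The fixed weights $\sigma_l\in(0,1]$ decay faster than any power of $|\mathbf k|$. Thus $W$ is smooth and independent of $\hbar$, and every such $U$ quantizes the same map $\Phi$. "Almost every $W$" refers to independent coefficients $\xi_l$, uniform on $[-1,1]$.

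Divide the torus into $m\times m$ Planck cells. As in Refs. [1,10], cell $j=(X,P)$ carries the Wannier state
$$|w_j\rangle=\frac1{\sqrt m}\sum_{n=Pm+1}^{Pm+m}e^{-2\pi inX/m}|n\rangle,\tag{3}$$
where $|n\rangle$ has momentum $n\hbar$. A state $\rho$ defines a probability measure $\nu_\rho$, which spreads the weight $\langle w_j|\rho|w_j\rangle$ evenly over cell $j$. The physical distance is the Wasserstein distance
$$D(\nu,\nu')=\sup_{{\rm Lip}(f)\le1}\int f\,d(\nu-\nu').$$
Placing the weights at the cell centers, as in Ref. [1], changes $D$ by $O(1/m)$.

For $x$ in cell $j$, let $\nu_x$ be the measure of the state
$$\frac1T\sum_{t=0}^{T-1}U^t|w_j\rangle\langle w_j|U^{-t}.$$
The value $T=\infty$ denotes the limit at fixed $N$. The classical analogue is the orbit measure $\mu_x=\lim_{L\to\infty}L^{-1}\sum_{t<L}\delta_{\Phi^tx}$, which exists for almost every $x$. The quantum and classical chaos measures are
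$$\Upsilon(x)=D(\nu_x,\mu_{\rm mc}),\qquad\Upsilon_{\rm cl}(x)=D(\mu_x,\mu_{\rm mc}).\tag{4}$$
The quantum Poincaré section of Ref. [1] is the function $\Upsilon$ at $T=\infty$.

## III. Resolved Sets and Examples

A *KAM curve* is a smoothly embedded circle $\gamma(\theta)$ such that $\Phi^k\gamma(\theta)=\gamma(\theta+\omega)$ for some $k\ge1$ and some Diophantine $\omega$. The last condition means that $|e^{il\omega}-1|\ge c|l|^{-\tau}$ for some $c,\tau>0$ and all integers $l\ne0$.

Two KAM curves that meet share an orbit that is dense in both, so they coincide. The finitely many images of a curve form its *chain*. A chain carries exactly one invariant probability measure, which equals $\mu_x$ at each of its points.

A *walled region* is an open invariant set whose boundary is a finite union of KAM curves. Finite unions and exteriors of walled regions are walled. We call an invariant measurable set $\mathcal R$ *resolved* if each invariant measurable $S\subset\mathcal R$ satisfies
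$$\inf_{\Omega\ \rm walled}|S\,\triangle\,\Omega|=0.\tag{5}$$
This is a purely classical condition. Countable unions of resolved sets are resolved.

The first example is the union $\mathcal K$ of all KAM curves. It is measurable, being a continuous image of a Borel set of triples $(\gamma,\omega,\theta)$.

**Lemma 1.** *All but countably many chains have arbitrarily thin walled neighborhoods. The set $\mathcal K$ is resolved.*

*Proof.* Every smooth circle is a graph in one of countably many fixed tubular charts. In one chart, the KAM curves that are graphs are disjoint and hence totally ordered. Consider those that have no other such graph above them within sup-distance $1/l$. They form a $1/l$-separated set of continuous functions, which is countable. The same holds from below. So all but countably many curves $\Gamma$ are limits of KAM curves from both sides.

Let $\Phi^k$ rotate such a $\Gamma$, and let $\Gamma_\pm$ be close neighbors on its two sides. The annulus between $\Gamma$ and $\Gamma_+$ has the same area as its image under $\Phi^k$. Hence $\Phi^k\Gamma_+$ meets $\Gamma_+$ and equals it, and likewise for $\Gamma_-$. The images of the annulus between $\Gamma_-$ and $\Gamma_+$ then form a thin walled neighborhood of the chain.

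Now let $S\subset\mathcal K$ be invariant, and take it to be Borel after changing a null set. The ergodic theorem gives $1_S(x)=\mu_x(S)$ almost everywhere. Up to a null set, $S$ is therefore a union of whole chains, none of them exceptional. Choose a compact $S_-\subset S$ and an open $S_+\supset S$ with $|S_+\setminus S_-|$ small. Each point of $S_-$ lies in a walled region contained in $S_+$. Finitely many of these cover $S_-$, and their union approximates $S$. ∎

The second example is a chaotic sea. Suppose that $\Omega$ is walled and that $\Phi$ is ergodic on $\Omega\setminus\mathcal K$. This set satisfies Eq. (5) by Lemma 1, and it has no nontrivial invariant subsets. So it is resolved.

In particular, the whole torus is resolved whenever it consists of KAM curves and one ergodic sea. Both parts can have positive area: put Katok's smooth ergodic map [11] inside a disc, and outside it an integrable flow with almost all frequencies Diophantine.

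## IV. Quantum Dynamics at Infinite Time

**Theorem 1.** *Let $\mathcal R$ be resolved and let $T=T_N\to\infty$. Then*
$$\int_{\mathcal R}|\Upsilon-\Upsilon_{\rm cl}|\,dx\le\int_{\mathcal R}D(\nu_x,\mu_x)\,dx\longrightarrow0\tag{6}$$
*in each of the following cases.*

*(a) For every $W$, including $W=0$, if $T_N$ is bounded by a power of $N$.*

*(b) For almost every $W$, with no bound on $T_N$. In particular, $T=\infty$ is allowed.*

**Theorem 2.** *For almost every $W$ the following hold.*

*(a) Let $\Omega_1,\Omega_2$ be walled regions with disjoint closures, and let $a_i$ be smooth and supported in $\Omega_i$. For every $n$,*
$$\sup_{t\in\mathbb Z}\|\hat a_2U^t\hat a_1\|=O(\hbar^n).\tag{7}$$

*(b) Let $\mathcal R$ be resolved, and choose any orthonormal eigenbasis of $U$ for each $N$. It has a subset $\mathcal B$ such that*
$$\frac1N\sum_{\varphi\in\mathcal B}\Psi(\nu_\varphi)\to\int_{\mathcal R}\Psi(\mu_x)\,dx,\qquad\frac1N\sum_{\varphi\notin\mathcal B}\nu_\varphi(\mathcal R)\to0\tag{8}$$
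*for every continuous function $\Psi$ on the space of probability measures.*

*(c) For all but countably many chains there are eigenstates $\varphi_N$, one for every $N$, such that $\langle\varphi_N|\hat a|\varphi_N\rangle\to\int a\,d\mu_x$ for all smooth $a$. Here $x$ is any point of the chain.*

With $\mathcal R=\mathcal K$, Eq. (8) is Percival's separation into regular and irregular states, and it needs no hypothesis on $\Phi$. When the whole torus is resolved, it says that the eigenstates reproduce the classical ergodic decomposition.

Part (c) gives full mass where Ref. [9] gives positive mass. The settings differ: that work treats near-integrable flows on surfaces and varies one parameter, while we treat maps and vary a function.

The proofs use the norm $\|Z\|_2=(N^{-1}{\rm Tr}\,Z^\dagger Z)^{1/2}$, and $Z\approx Z'$ means $\|Z-Z'\|_2\to0$. For a bounded Borel function $f$ with cell averages $f_j$, put
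$$f^\square=\sum_jf_j|w_j\rangle\langle w_j|.$$
Then $\int f\,d\nu_\rho={\rm Tr}(\rho f^\square)$, $\|f^\square\|\le\sup|f|$ and $\|f^\square\|_2\le\|f\|_{L^2}$. Appendix A shows that, for smooth $a$ and bounded $f,g$,
$$a^\square\approx\hat a,\qquad f^\square g^\square\approx(fg)^\square,\qquad U^\dagger f^\square U\approx(f\circ\Phi)^\square.\tag{9}$$

### A. Repulsion of Close Levels

We first show that states with very close eigenphases generically look the same in phase space.

Varying a parameter to control close levels is an idea of Hassell [12], used also in Refs. [8,9,13]. The positivity exploited below is the level repulsion of second-order perturbation theory [14]. We apply it to the map $Z\mapsto UZU^\dagger$. This controls all close pairs at once, with no knowledge of the eigenstates.

**Lemma 2.** *Let $V(s)$, $|s|\le1$, be a smooth family of unitaries in dimension $d$. Suppose that $V'=i\kappa YV$, where $0<\kappa\le1$ and $Y(s)$ is Hermitian with $\|Y\|,\|Y'\|\le2$. For an integer $M\ge2$, let $\Pi(s)$ project onto the eigenphases in $[-1/M,1/M]$. Then*
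$$\int_{-1}^1{\rm Tr}(\Pi Y\Pi Y)\,ds\le\frac{Cd}{\kappa M}\tag{10}$$
*with an absolute constant $C$.*

*Proof.* Let $F(\theta)=\sin^2(M\theta/2)/[M\sin^2(\theta/2)]$ be the Fejér kernel. The function $g(\theta)=\int_0^\theta(F-1)$ is a trigonometric polynomial with $|g|\le\pi$. Let $g(V)$ denote $g$ applied to the eigenphases.

Work in an eigenbasis of $V(s)$, with eigenvalues $z_a=e^{i\theta_a}$. For every integer $l$ the product rule gives
$$(V^l)'_{ab}=\frac{z_a^l-z_b^l}{z_a-z_b}\,i\kappa Y_{ab}z_b,$$
where quotients are read as limits if $z_a=z_b$. Summing over the terms of $g$ and symmetrizing in $a,b$, we get
$$\frac d{ds}{\rm Tr}[Yg(V)]={\rm Tr}[Y'g(V)]+\kappa\sum_{a,b}|Y_{ab}|^2J_{ab},$$
$$J_{ab}=\frac{g(\theta_a)-g(\theta_b)}2\cot\frac{\theta_a-\theta_b}2.$$

Let $\delta\le\pi$ be the length of the shorter arc between $\theta_a$ and $\theta_b$, and let $\bar F\ge0$ be the mean of $F$ on it. Then $J_{ab}=c(\bar F-1)$ with $c=(\delta/2)\cot(\delta/2)\in[0,1]$. Hence $J_{ab}\ge-1$ always.

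If both phases lie in $[-1/M,1/M]$, then $\bar F\ge4M/\pi^2$ and $c\ge0.9$, so $J_{ab}\ge M/3-1$. Therefore
$$\frac{\kappa M}3{\rm Tr}(\Pi Y\Pi Y)\le\frac d{ds}{\rm Tr}[Yg(V)]+2\pi d+4d.$$
Integrate in $s$ and use $|{\rm Tr}[Yg(V)]|\le2\pi d$. ∎

**Proposition 1.** *For almost every $W$ and every smooth $a$,*
$$\sup_{u,v}\big|\langle u|\hat a|u\rangle-\langle v|\hat a|v\rangle\big|\to0.\tag{11}$$
*The supremum is over all arcs of length $N^{-r-4}$ and all unit vectors $u,v$ in the spectral subspace of $U$ for that arc.*

*Proof.* Fix $l$ and vary only $s=\xi_l$. Then $U'=i\kappa GU$, with $\kappa=\sigma_l\hbar^r$ and
$$G=\int_0^1e^{i\tau\hbar^r\hat W}\,\hat e_l\,e^{-i\tau\hbar^r\hat W}d\tau.$$
For $\hbar\le1$ we have $\|G\|,\|G'\|\le1$. Also $\|G-\hat e_l\|\le\|[\hat W,\hat e_l]\|=O(\hbar)$.

Apply Lemma 2 to $V:Z\mapsto UZU^\dagger$, acting on matrices with inner product ${\rm Tr}\,Z^\dagger Z'$. Here $d=N^2$ and $YZ=[G,Z]$. We choose $M=N^{r+4}$.

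For $u,v$ as in the statement, $Z=|u\rangle\langle v|$ is a unit vector in the range of $\Pi$. Hence
$$\big|\langle u|G|u\rangle-\langle v|G|v\rangle\big|^2=\big|{\rm Tr}(Z^\dagger[G,Z])\big|^2\le{\rm Tr}(\Pi Y\Pi Y).$$
The right side does not depend on the arc or on $u,v$. By Eq. (10) and Fubini's theorem its expectation is $O(N^{-2})$. This is summable in $N$, so the right side tends to zero almost surely.

This proves Eq. (11) simultaneously for the countably many $e_l$. It extends to smooth $a$ because $\|\hat a\|\le C\|a\|_{C^2}$. ∎

We call $W$ *generic* if Eq. (11) holds. This is the only property of $W$ needed in Theorems 1(b) and 2.

### B. Conserved Projectors

Each walled region has an almost conserved operator.

**Proposition 2.** *For every $W$, every walled region $\Omega$ and every $n$, there is a Hermitian $B\approx1_\Omega^\square$ with*
$$\|[U,B]\|+\|\hat a_{\rm in}(1-B)\|+\|\hat a_{\rm out}B\|=O(\hbar^n).\tag{12}$$
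*Here $a_{\rm in}$ and $a_{\rm out}$ are any fixed smooth functions supported in $\Omega$ and outside $\overline\Omega$, respectively.*

This is an analogue for maps of the known KAM quasimodes and of Shnirelman's quasi-projectors [15,16]. Appendix B gives a direct construction. On its own, Eq. (12) says nothing about infinite times. Proposition 1 turns it into an exact conservation law.

**Proposition 3.** *If $W$ is generic, there is an orthogonal projector $Q$ with*
$$[U,Q]=0,\qquad Q\approx1_\Omega^\square,\qquad\|\hat a_{\rm in}(1-Q)\|=O(\hbar^n).\tag{13}$$

*Proof.* Cut the spectrum of $U$ at every gap longer than $N^{-r-5}$. Each resulting cluster lies in an arc of length $N^{-r-4}$.

Take $B$ from Proposition 2 with $n+r+7$ in place of $n$, and let $B'$ be its block-diagonal part with respect to the clusters. In an eigenbasis of $U$ we have $[U,B]_{ab}=(z_a-z_b)B_{ab}$. Hence
$$\|B-B'\|\le CN^{r+6}\|[U,B]\|=O(\hbar^{n+1}).$$

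Diagonalize $B'$ within each cluster. If $B'u=\lambda u$ and $\|u\|=1$, Eq. (12) gives
$$(1-\lambda)\,\hat a_{\rm in}u=O(\hbar^{n+1}),\qquad\lambda\,\hat a_{\rm out}u=O(\hbar^{n+1}).$$
Select the clusters that contain at least one $u$ with $\lambda\ge1/2$, and let $Q$ be the sum of their spectral projectors. It commutes with $U$.

The range of $1-Q$ is spanned by at most $N$ orthonormal vectors with $\lambda<1/2$. This gives the last estimate in Eq. (13).

A selected cluster contains a unit vector that is almost annihilated by $\hat a_{\rm out}$. We have $\|\hat a v\|^2=\langle v|\widehat{|a|^2}|v\rangle+O(\hbar)$ for unit vectors $v$. Equation (11) therefore transfers this property to the whole cluster:
$$\|\hat a_{\rm out}v\|\to0\quad\text{uniformly over unit vectors $v$ in any one selected cluster.}\tag{14}$$
Thus $\hat a_{\rm out}Q\approx0$.

Finally, approximate $1_\Omega$ by $a_{\rm in}$ and $1-1_\Omega$ by $a_{\rm out}$ in $L^2$. We obtain $1_\Omega^\square(1-Q)\approx0$ and $(1-1_\Omega^\square)Q\approx0$. Their difference is $1_\Omega^\square-Q$. ∎

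*Proof of Theorem 2(a).* Construct $Q_1,Q_2$ for $\Omega_1,\Omega_2$. Since the closures are disjoint, we can write $1=c_1+c_2$ with $c_i$ smooth and supported outside $\overline{\Omega_i}$.

A unit vector $v$ in a cluster selected for both regions would satisfy $1\le\|\hat c_1v\|+\|\hat c_2v\|$. For large $N$ this contradicts Eq. (14). So $Q_2U^tQ_1=U^tQ_2Q_1=0$ for all $t$, and
$$\|\hat a_2U^t\hat a_1\|\le C\|\hat a_2(1-Q_2)\|+C\|(1-Q_1)\hat a_1\|=O(\hbar^n).\qquad∎$$

### C. Quantum Chaos Measure

*Proof of Theorem 1.* Define the quantum and classical time averages
$$\mathcal E(Z)=\frac1T\sum_{t<T}U^{-t}ZU^t,\qquad\bar f(x)=\int f\,d\mu_x.$$
The map $\mathcal E$ is a contraction in both $\|\cdot\|$ and $\|\cdot\|_2$.

The first step is Shnirelman's argument [4], which was applied to mixed systems in Refs. [7,17]. Since $T\to\infty$, Eq. (9) gives $\mathcal E((f\circ\Phi^t)^\square)\approx\mathcal E(f^\square)$ for each fixed $t$. The averages of $f\circ\Phi^t$ converge to $\bar f$ in $L^2$. Hence, for every $W$,
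$$\mathcal E(f^\square)\approx\mathcal E(\bar f^{\,\square}).\tag{15}$$

Call a bounded function $g$ *conserved* if
$$\sup_{0\le t<T}\|U^{-t}g^\square U^t-g^\square\|_2\to0.$$
Conserved functions form a linear space, and a bounded $L^2$ limit of conserved functions is conserved.

The indicator of a walled region is conserved. In case (b) this follows from Proposition 3. In case (a) it follows from Proposition 2 with large $n$, because $\|U^{-t}BU^t-B\|\le t\|[U,B]\|$.

By Eq. (5), the indicator of every invariant subset of $\mathcal R$ is then conserved. So are $1_{\mathcal R}$ and $1_{\mathcal R}\bar f$, the latter being a limit of linear combinations of such indicators. Together with Eqs. (9) and (15) this gives
$$1_{\mathcal R}^\square\,\mathcal E(f^\square)\approx1_{\mathcal R}^\square\,\mathcal E(\bar f^{\,\square})\approx\mathcal E(1_{\mathcal R}^\square\bar f^{\,\square})\approx(1_{\mathcal R}\bar f)^\square.\tag{16}$$

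Take diagonal elements in the Wannier basis. For $x$ in cell $j$ we have $\langle w_j|\mathcal E(f^\square)|w_j\rangle=\int f\,d\nu_x$. Cell averages of a function converge to it in $L^2$, so Eq. (16) yields
$$\int_{\mathcal R}\Big|\int f\,d\nu_x-\int f\,d\mu_x\Big|^2dx\to0.$$

The 1-Lipschitz functions vanishing at the origin have a finite $\delta$-net $\{f_i\}$ in the supremum norm. Thus $D(\nu,\mu)\le2\delta+\sum_i|\int f_i\,d(\nu-\mu)|$. Letting $N\to\infty$ and then $\delta\to0$ proves Eq. (6). ∎

### D. Eigenstates

*Proof of Theorem 2(b).* Take $T=\infty$, so that $\mathcal E$ keeps the blocks belonging to the eigenspaces of $U$. By Eq. (11), these blocks of $\hat a$ are multiples of the identity up to a uniform error $o(1)$. Approximating a bounded $f$ by smooth functions, we get
$$\mathcal E(f^\square)\approx\sum_\varphi\Big(\int f\,d\nu_\varphi\Big)|\varphi\rangle\langle\varphi|.$$

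Let $\Psi(\nu)=\prod_i\int f_i\,d\nu$ be a finite product with bounded $f_i$. Repeated use of Eqs. (9) and (16) gives $1_{\mathcal R}^\square\prod_i\mathcal E(f_i^\square)\approx(1_{\mathcal R}\prod_i\bar f_i)^\square$. The normalized trace of this relation is
$$\frac1N\sum_\varphi\nu_\varphi(\mathcal R)\,\Psi(\nu_\varphi)\to\int_{\mathcal R}\Psi(\mu_x)\,dx.\tag{17}$$
By the Stone–Weierstrass theorem, Eq. (17) also holds for all continuous $\Psi$.

The single factor $f_1=1-1_{\mathcal R}$ gives $N^{-1}\sum_\varphi\nu_\varphi(\mathcal R)[1-\nu_\varphi(\mathcal R)]\to0$. We may therefore replace the weight $\nu_\varphi(\mathcal R)$ by the indicator of $\mathcal B=\{\varphi:\nu_\varphi(\mathcal R)\ge1/2\}$, with a mean absolute error that tends to zero. This proves Eq. (8). ∎

*Proof of Theorem 2(c).* Take a thin walled neighborhood $\Omega$ from Lemma 1. Its projector $Q$ is nonzero for large $N$, since $Q\approx1_\Omega^\square$. An eigenstate in its range obeys Eq. (14).

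Let $\Omega$ shrink to the chain sufficiently slowly with $N$. Every subsequential limit of $a\mapsto\langle\varphi_N|\hat a|\varphi_N\rangle$ is then a probability measure supported on the chain. It is invariant by Egorov's theorem, Eq. (A4), so it equals $\mu_x$. ∎

## V. Kicked Rotor

The model of Ref. [1] is
$$U_0=e^{-i\hat p^2/2\hbar}\,e^{-iK\cos\hat q/\hbar}.\tag{18}$$
It commutes with the parity $x\mapsto-x$. It is well known that a symmetry allows tunneling between mirror-image tori [18]. The next theorem shows that this tunneling changes the chaos measure by an amount of order one.

**Theorem 3.** *Let $W=0$ and $T=\infty$, and put $\tilde\mu_x=(\mu_x+\mu_{-x})/2$. For all but countably many $K$,*
$$\limsup_{N\to\infty}\int\Upsilon\,dx\le\int D(\tilde\mu_x,\mu_{\rm mc})\,dx.\tag{19}$$
*As $K\to0$, the right side tends to $\pi/3$, while $\int\Upsilon_{\rm cl}\,dx\to\pi/2$ and $|\mathcal K|\to1$. Hence Eq. (6) fails on $\mathcal K$ for all but countably many small $K$.*

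*Proof.* Appendix C shows that, outside a countable set of $K$, no even level coincides with an odd level for any $N$. Every eigenspace then has a definite parity, so $\mathcal E(\hat a)=0$ for smooth odd $a$. By approximation, $\mathcal E(f^\square)\approx0$ for bounded odd $f$.

With Eq. (15) this gives $\mathcal E(f^\square)\approx\mathcal E(\tilde f^{\,\square})$, where $\tilde f(y)=\int f\,d\tilde\mu_y$. Taking diagonal elements as in Sec. IV C, we find
$$\int D\Big(\nu_x,\int\tilde\mu_y\,\nu_x(dy)\Big)dx\to0.$$
The function $D(\cdot,\mu_{\rm mc})$ is convex. Also $\int\nu_x\,dx=\mu_{\rm mc}$, because the Wannier states form an orthonormal basis. Equation (19) follows.

By the KAM theorem [15,19], as $K\to0$ all but a vanishing area lies on KAM curves whose measures approach the uniform measure on a horizontal circle. For one such circle, or for a mirror pair, the optimal transport from $\mu_{\rm mc}$ moves each point vertically to the nearest circle.

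For one circle the cost is $\pi/2$. For the pair at $\pm p$, with $0\le p\le\pi$, the cost is
$$\frac1\pi\int_0^\pi|u-p|\,du=\frac{p^2+(\pi-p)^2}{2\pi}.$$
Its mean over $p$ is $\pi/3$. ∎

By Theorem 1(a), this discrepancy is invisible at averaging times polynomial in $1/\hbar$. By Theorem 1(b), almost any correction of the form (2) removes it, however large $r$ is.

## VI. Discussion and Conclusion

Our results have several limitations. Equation (6) is a convergence in the mean, and we give no rate. We do not exhibit an explicit generic $W$. We also do not determine the limit on sets that are not resolved, such as two ergodic seas with no KAM curve between them.

For the kicked rotor, the statements about $\mathcal K$ hold at every $K$. Those about its chaotic sea are conditional on the ergodicity of that sea, which is an open classical problem.

Lemma 2 is independent of the number of degrees of freedom, but our walled regions are two-dimensional. The Bose–Hubbard model and the spin chain of Ref. [1] are therefore not covered.

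In conclusion, the infinite-time quantum Poincaré section of a generically quantized torus map converges to the classical one on every resolved set. The mechanism is level repulsion. It keeps states on opposite sides of a KAM barrier a power of $\hbar$ apart in eigenphase, while their coupling is smaller than every power of $\hbar$. An exact symmetry can defeat this mechanism, and in the kicked rotor it does.

## Appendix A: Semiclassical Calculus on the Torus

We recall the standard calculus [5] with the explicit remainders that we need.

### 1. Products

For $a=\sum a_{\mathbf k}e^{i\mathbf k\cdot x}$, set
$$\hat a=\sum_{\mathbf k}a_{\mathbf k}E_{\mathbf k},\qquad E_{\mathbf k}=e^{i\hbar k_1k_2/2}e^{ik_1\hat q}e^{ik_2\hat p}.$$
The $E_{\mathbf k}$ are unitary, and those with $|k_1|,|k_2|<N/2$ are orthonormal for $\|\cdot\|_2$. Since $\sum(1+|\mathbf k|)^n|a_{\mathbf k}|\le C_n\|a\|_{C^{n+2}}$,
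$$\|\hat a\|\le C\|a\|_{C^2},\qquad\|\hat a\|_2\le\|a\|_{L^2}+C_n\hbar^n\|a\|_{C^{n+2}}.\tag{A1}$$

Expanding the phase in $E_{\mathbf k}E_{\mathbf k'}=e^{-i\hbar(k_1k_2'-k_2k_1')/2}E_{\mathbf k+\mathbf k'}$ gives the Moyal series
$$a\star b=a\exp\Big[\frac{i\hbar}2\big(\overleftarrow\partial_q\overrightarrow\partial_p-\overleftarrow\partial_p\overrightarrow\partial_q\big)\Big]b.\tag{A2}$$
The operator $\hat a\hat b$ differs from the quantization of the first $n$ terms by at most $C_n\hbar^n\|a\|_{C^{n+2}}\|b\|_{C^{n+2}}$ in norm.

### 2. Time evolution

Moving the factors $\hat A$ to the left brings any positive power of $U$ to the form (1). Its Hamiltonian is $H=H_0+\hbar^{r+1}H_1$, piecewise smooth in time. What follows therefore applies to all these powers.

Write
$$\frac i\hbar(H\star a-a\star H)=\sum_l\hbar^l\Lambda_la.$$
The operator $\Lambda_0$ is the derivative along the flow $\phi^t$ of $H_0$. Each $\Lambda_l$ is real and has order at most $l+1$. By Eq. (A2), $\Lambda_la$ is a sum of Poisson brackets $\{u,v\}$. Here $u$ is a derivative of $H_0$ or $H_1$ and $v$ is a derivative of $a$, possibly of order zero.

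The backward Heisenberg equation is $\partial_sa_s=-\sum_l\hbar^l\Lambda_l(s)a_s$, with $a_1=a\circ A$. It is solved by $a_s=\sum_j\hbar^ja_s^{(j)}$, where
$$a_s^{(0)}\circ\phi^s=a\circ\Phi,\qquad a_s^{(j)}\circ\phi^s=\sum_{l=1}^j\int_s^1\big(\Lambda_l(t)a_t^{(j-l)}\big)\circ\phi^t\,dt.\tag{A3}$$
At $s=0$ we obtain a formal series
$$\mathcal La=\sum_j\hbar^jL_j(a\circ\Phi).$$
Here $L_0=1$. For $j\ge1$, $L_j$ is a real differential operator of order at most $2j$ that annihilates constants.

Truncate the series for $a_s$, bound its defect in the operator equation by the remainder of Eq. (A2), and integrate in $s$. This gives Egorov's theorem in the form
$$\Big\|U^\dagger\hat aU-\sum_{j<n}\hbar^j\,\widehat{L_j(a\circ\Phi)}\Big\|\le C_n\hbar^n\|a\|_{C^{2n+2}}.\tag{A4}$$

We need two more properties. First, the commutator with $H$ is a derivation of $\star$, and $A$ preserves $\star$. Hence
$$\mathcal L(a\star b)=\mathcal La\star\mathcal Lb.\tag{A5}$$

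Second, let $S$ be an annulus, and let $a\circ\Phi$ be defined on $S$ and constant near each boundary circle. The two constants may differ. Then
$$\int_SL_j(a\circ\Phi)\,dx=0,\qquad j\ge1.\tag{A6}$$
Indeed, by Eq. (A3) and area preservation, this integral is built from terms $\int_{\phi^tS}du\wedge dv=-\oint v\,du$. On each boundary circle $v$ is constant and $u$ is single-valued, so each term vanishes.

### 3. Planck cells

Equation (3) shows that $w_j$ is an eigenvector of $e^{i\hat p}$ up to an error $O(1/m)$. It is an eigenvector of $e^{i\hat q}$ up to $O(m^{-1/2})$, the error coming from the two ends of the sum. The approximate eigenvalues are the values of $e^{ip}$ and $e^{iq}$ in cell $j$.

With Eq. (A1) this gives $\max_j\|(\hat a-a_j)w_j\|\to0$ for smooth $a$, and hence $\hat a\approx a^\square$. The other two relations in Eq. (9) follow for smooth functions from Eqs. (A2) and (A4). They extend to bounded functions by $L^2$ approximation.

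Ref. [1] also starts from Gaussian packets $\psi_j$ centered on the cells. These have the same localization property, and $\sum_j|\psi_j\rangle\langle\psi_j|\le C$ because their overlaps are summable. It follows that
$$\frac1N\sum_j\|Z\psi_j\|^2\le C\|Z\|_2^2,\qquad\frac1N\sum_j\|(f^\square-f_j)\psi_j\|^2\to0.$$
Taking expectations of Eq. (16) in the $\psi_j$ therefore proves Theorem 1 for these initial states too.

## Appendix B: Proof of Proposition 2

Choose $k$ so that $\Phi^k$ acts as a Diophantine rotation on every boundary curve of $\Omega$. In this appendix $\mathcal L$ is the series belonging to $U^k$, and $\epsilon=\hbar^{1/3}$.

### 1. Rescaling near one curve

Near a boundary curve $\Gamma$, choose coordinates $(\theta,I)$ with $\Gamma=\{I=0\}$ and area element $d\theta\,dI$, such that $\Phi^k$ shifts $\theta$ by $\omega$ on $\Gamma$. One obtains $I$ by integrating the area density transversally to $\Gamma$. Area preservation then forces
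$$\Phi^k(\theta,I)=\big(\theta+\omega+O(I),\ I+O(I^2)\big).$$

Put $I=\epsilon y$. In the variables $(\theta,y)$ this map is smooth in $\epsilon$, and at $\epsilon=0$ it is $(\theta+\omega,y)$. Each derivative in $q$ or $p$ costs at most a factor $\epsilon^{-1}$. The terms of order $\hbar^j$ in $\mathcal L$ and $\star$ contain at most $2j$ derivatives, so they are $O(\epsilon^j)$.

Let $\mathcal A$ be the space of smooth functions $f(\theta,y)$ that are constant on $y\le-1$ and constant on $y\ge1$. Taylor expansion turns $\mathcal L$ and $\star$ into operations on formal series in $\epsilon$ with coefficients in $\mathcal A$:
$$\mathcal Lf=f(\theta+\omega,y)+O(\epsilon),\qquad f\star g=fg+O(\epsilon).$$
All the higher coefficients involve derivatives of $f$, so they vanish for $|y|\ge1$. Equation (A5) remains valid. In addition, to all orders in $\epsilon$,
$$\iint(\mathcal Lf-f)\,d\theta\,dy=0.\tag{B1}$$

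For the terms $L_j$ with $j\ge1$, this is Eq. (A6). For the term $f\circ\Phi^k-f$, subtract from $f$ the step function that has the same two constant values and jumps at $\Gamma$. The step is invariant. The remainder has compact support, so its integral is unchanged by $\Phi^k$.

### 2. An invariant step

Choose a smooth $\beta(y)$ equal to $1$ for $y\le-1$ and to $0$ for $y\ge1$, and strictly decreasing in between. Then $\mathcal L\beta-\beta=O(\epsilon)$.

Suppose inductively that a real polynomial $b=\beta+O(\epsilon)$, with coefficients in $\mathcal A$, satisfies
$$\mathcal Lb-b=\epsilon^l\eta(\theta,y)+O(\epsilon^{l+1}),\qquad l\ge1.$$
The function $\eta$ vanishes for $|y|\ge1$. By Eq. (A5), for every integer $s\ge1$,
$$\mathcal L(b^{\star s})-b^{\star s}=s\,\epsilon^l\beta^{s-1}\eta+O(\epsilon^{l+1}).$$
Equation (B1) now gives
$$\int_{-1}^1\beta(y)^{s-1}\Big(\int\eta(\theta,y)\,d\theta\Big)dy=0.$$

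Since $\beta$ is strictly monotone, polynomials in $\beta$ are dense in $C[-1,1]$. Hence $\int\eta\,d\theta=0$ for every $y$. The Diophantine condition then allows us to solve
$$c(\theta+\omega,y)-c(\theta,y)=-\eta(\theta,y)$$
by a Fourier series in $\theta$. The solution with zero mean is smooth and real, and it vanishes for $|y|\ge1$. Replacing $b$ by $b+\epsilon^lc$ raises $l$ by one, which completes the induction.

### 3. The operator $B$

Fix a large $l$. Define a function $b$ on the torus by using the step above, or one minus it, at each curve across which $1_\Omega$ jumps. Elsewhere let $b$ take the constant value that $1_\Omega$ has nearby. Then
$$b=1_\Omega\ \text{outside an }O(\epsilon)\text{ neighborhood of }\partial\Omega,\qquad\|b\|_{C^j}=O(\epsilon^{-j})\ \text{for all }j.\tag{B2}$$

The function $\sum_{j<l}\hbar^jL_j(b\circ\Phi^k)-b$ is supported in the strips $|y|\le2$. There it is $O(\epsilon^l)$ together with all its $(\theta,y)$ derivatives, so its $C^2$ norm on the torus is $O(\epsilon^{l-2})$.

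The remainder in Eq. (A4) is $O(\hbar^l\epsilon^{-2l-2})=O(\epsilon^{l-2})$ as well. Thus $\|U^{-k}\hat bU^k-\hat b\|=O(\epsilon^{l-2})$. Set
$$B=\frac1k\sum_{t=0}^{k-1}U^{-t}\hat bU^t.$$
Then $U^{-1}BU-B=(U^{-k}\hat bU^k-\hat b)/k$, which is $O(\hbar^n)$ for $l\ge3n+2$.

By Eq. (A4) and the invariance of $\Omega$, we have $B=\hat b_*+O(\hbar^n)$ for a function $b_*$ that again satisfies Eq. (B2). For small $\hbar$, $b_*$ equals $1$ near the support of $a_{\rm in}$ and $0$ near that of $a_{\rm out}$. All terms of $a_{\rm in}\star(1-b_*)$ and $a_{\rm out}\star b_*$ therefore vanish. The remainder after $j$ terms is $O(\hbar^j\epsilon^{-j-2})$, and a large $j$ gives Eq. (12).

Finally, $b_*\to1_\Omega$ in $L^2$. For any smooth $a$, Eqs. (A1) and (9) give
$$\limsup\|B-1_\Omega^\square\|_2\le2\|a-1_\Omega\|_{L^2}.$$
Hence $B\approx1_\Omega^\square$. ∎

## Appendix C: Even and Odd Levels of the Kicked Rotor

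Fix an even $N$. The resultant of the characteristic polynomials of the even and odd blocks of Eq. (18) is an entire function of $K$. It suffices to find one complex $K$ at which the blocks have no common eigenvalue. The zeros of the resultant are then countable, and so is their union over $N$.

In the position basis $q_j=2\pi j/N$, the free propagator has elements $c\,e^{i\pi(j-l)^2/N}$ with $c\ne0$. On even and odd functions it acts by the matrices
$$A^+_{jl}=c\,\gamma_l\,e^{i\pi(j^2+l^2)/N}\cos jq_l,\qquad0\le j,l\le N/2,$$
$$A^-_{jl}=-2ic\,e^{i\pi(j^2+l^2)/N}\sin jq_l,\qquad0<j,l<N/2.$$
Here $\gamma_0=\gamma_{N/2}=1$, and $\gamma_l=2$ otherwise.

Let $\Delta^\pm_l$ be the leading principal minor that ends at index $l$, an empty minor being $1$. For $j\ge1$, both $\cos jq$ and $\sin jq/\sin q$ are polynomials in $\cos q$ with leading coefficient $2^{j-1}$. The minors are therefore nonzero multiples of Vandermonde determinants in the distinct numbers $\cos q_l$. For $0<l<N/2$,
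$$\frac{\Delta_l^+}{\Delta_{l-1}^+}=2^lc\,e^{2\pi il^2/N}\prod_{j=0}^{l-1}(\cos q_l-\cos q_j),$$
$$\frac{\Delta_l^-}{\Delta_{l-1}^-}=-i\,2^lc\,e^{2\pi il^2/N}\sin q_l\prod_{j=1}^{l-1}(\cos q_l-\cos q_j).$$

Now take $K=i\hbar\tau$ with $\tau\to+\infty$. The kick becomes the diagonal matrix with entries $d_l=e^{\tau\cos q_l}$, and $d_{l+1}/d_l\to0$. Each coefficient of the characteristic polynomial of a block is a sum of principal minors, and the leading minor dominates this sum.

After the substitution $z=d_l\zeta$, two consecutive terms dominate the polynomial. By Hurwitz's theorem there is a root
$$z_l^\pm=(1+o(1))\,d_l\,\Delta_l^\pm/\Delta_{l-1}^\pm.$$
Roots with different $l$ have different exponential sizes. They are therefore distinct, and they exhaust the spectrum of each block. For equal $l$,
$$\frac{z_l^-}{z_l^+}\to\frac{-i\sin q_l}{\cos q_l-1}=i\cot\frac{q_l}2\ne1.$$
So the two blocks have no common eigenvalue for large $\tau$. ∎
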